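\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lo}{\underline{m}}
\newcommand{\up}{\overline{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\textsc{Bounding Average Treatment Effects with Monotone Instruments: Settling the Sharpness of the Manski--Pepper Bounds}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip\noindent
\textbf{Abstract.}
Bounds that combine monotone treatment response with a monotone instrument are a standard tool of policy evaluation. Yet Manski and Pepper (2000) left open whether they are sharp for average treatment effects. We settle the question for real-valued treatments and partially ordered instruments, with or without conditional monotone treatment selection. The usual upper bound is sharp, but the usual lower bound is not: it can be zero when the sharp bound is a quarter of the outcome range. We correct it in closed form and show that the corrected bounds describe the identified set of the entire mean response function.

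\section{Introduction}

Economists who doubt that a treatment is exogenous often remain confident about the direction in which things move. Three assumptions express this confidence: monotone treatment response (Manski, 1997, MTR), monotone treatment selection (MTS), and monotone instrumental variables (MIV). The last two are due to Manski and Pepper (2000, MP hereafter). Together they have been used to study schooling, language skills, and food assistance; see Gonz\'alez (2005), de Haan (2011), and Kreider et al.\ (2012), among others. In practice, one bounds each mean potential outcome and then subtracts the bounds to learn about an average treatment effect (ATE). MP observed that subtraction is sharp under MIV alone, where nothing links different treatments, and they dealt with MTR and MTS in the absence of an instrument. However, they left unresolved the general case of MTR with a monotone instrument.

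In this paper, we resolve that case, with or without MTS conditional on the instrument. The upper bound obtained by subtraction is always sharp. The lower bound, which is customarily truncated at zero, is not. The sharp version truncates at each value of the instrument \emph{before} averaging, and it can identify the sign of an effect when the customary bound does not. Moreover, the corrected lower bounds exhaust the content of the model for mean response: a curve is in the identified set if and only if each of its increments respects the corresponding bound. The treatment may be discrete or continuous, and the instrument may have any dimension.

Our argument builds on an idea of Jun and Lee (2025, JL hereafter), who bound persuasion rates with a binary treatment and no instrument. They use MTR to sort the population into three response types, whose shares are differences of marginal means. The restrictions on these shares then split into two separate groups, one for each side of the realized treatment, and the two groups meet at the hypothesis of no effect. With many treatments, the types become thresholds, and the hypothesis of no effect joins all the lower and upper envelopes into a single chain. Moving along this chain produces every distribution that we need for sharpness.

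The closest earlier work is computational. Demuynck (2015) and Laff\'ers (2019) obtain sharp bounds numerically by linear programming when the supports are finite, and Voronin (2025) studies estimation of such programs. Laff\'ers (2013) shows that the formulas used in applications require MTS to hold conditionally on the instrument, while Richey (2016) asks when an MIV helps with a binary treatment. Related analytical results concern concavity (Okumura and Usui, 2014), smoothness (Kim et al., 2018; Zhang, 2026), and outcomes in metric spaces (Kurisu, Okamoto, and Otsu, 2026). Hashimoto, Kawakami, and Tian (2026) bound joint counterfactual probabilities under monotone response. To our knowledge, none of these papers gives a formula for the sharp bounds on the ATE, or for the joint identified set, under MTR and MIV with a multi-valued treatment. One step of our proof adapts the random-set inequalities of Artstein (1983), which Beresteanu, Molchanov, and Molinari (2011) and Galichon and Henry (2011) developed for identification analysis. That step also uses a monotone selection in the manner of Topkis (1978).

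We also determine how far such formulas can go. If MTS holds only unconditionally, then with three treatments the sharp bound can jump as the data distribution varies, so no continuous formula exists. If a finite treatment set is only partially ordered, then even the usual bounds on levels can fail to be sharp, unless the order is a disjoint union of chains.

We proceed as follows. Section~\ref{sec:prelim} states the assumptions, and Section~\ref{sec:id} presents the main results. Section~\ref{sec:inf} discusses inference. Section~\ref{sec:pc} turns to persuasion rates and probabilities of causation, and Section~\ref{sec:alt} to alternative assumptions. Section~\ref{sec:eg} gives a numerical example, and Section~\ref{sec:con} concludes. The theorems are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

The treatment $D$ takes values in a Borel set $\T\subseteq\mathbb{R}$. Outcomes take values in a Borel set $\mathcal{Y}$ with $\{0,1\}\subseteq\mathcal{Y}\subseteq[0,1]$. After rescaling, this covers any outcome with known smallest and largest values. The response function $Y(\cdot)$ is a jointly measurable process on $\T$, and we observe $(Y,D,V)$, where $Y=Y(D)$. The instrument $V$ takes values in a measurable space $\mathcal{V}$ with a preorder $\preceq$. The parameters of interest are
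\[
M(t)=\E\{Y(t)\}\quad\text{and}\quad \Delta(s,t)=M(t)-M(s),\qquad s<t.
\]

Relations between random variables hold almost surely unless we say otherwise. A random variable is \emph{$V$-monotone} if it equals $f(V)$ for a measurable $f$ with $f(v)\le f(v')$ whenever $v\preceq v'$. It is \emph{$D$-monotone} if it equals $g(D,V)$ for a measurable $g$ that is nondecreasing in its first argument.

\begin{assumption}[MTR]\label{ass:mtr}
With probability one, $Y(\cdot)$ is nondecreasing on $\T$.
\end{assumption}

\begin{assumption}[MIV]\label{ass:miv}
For every $t\in\T$, $m_t:=\E\{Y(t)\mid V\}$ is $V$-monotone.
\end{assumption}

\begin{assumption}[Conditional MTS]\label{ass:mts}
For every $t\in\T$, $\E\{Y(t)\mid D,V\}$ is $D$-monotone.
\end{assumption}

We study two models together. The model \emph{without MTS} consists of Assumptions~\ref{ass:mtr} and~\ref{ass:miv}, and the model \emph{with MTS} adds Assumption~\ref{ass:mts}. The data are \emph{compatible} with a model if their distribution is generated by some distribution of $(Y(\cdot),D,V)$ that satisfies it.

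The preorder accommodates several familiar cases. If $v\preceq v'$ for all pairs, then $V$ is a mean-independent instrument. A product order handles several monotone instruments jointly. Covariates are included by making different covariate values incomparable.

To fix ideas, let the outcome be binary and let $\T=\{t_1<\dots<t_K\}$. Under MTR, a person's type is the first $k$ with $Y(t_k)=1$, or $K+1$ if there is none. The shares of these types are the increments of $M$. For $K=2$, they are JL's already-persuaded, treatment-persuadable, and never-persuadable groups.

\section{Identification}\label{sec:id}

We begin with the known bounds on levels. Write $\mu=\mu(D,V)=\E(Y\mid D,V)$. Without MTS, define
\[
\ell_t=Y\one\{D\le t\},\qquad u_t=Y\one\{D\ge t\}+\one\{D<t\}.
\]
With MTS, let $\ell_t$ be the least $D$-monotone majorant of $\mu\one\{D\le t\}$, and let $u_t$ be the greatest $D$-monotone minorant of $\mu\one\{D\ge t\}+\one\{D<t\}$. If $\T$ is finite, $\Pr(D=d\mid V)>0$ for all $d$, and $\mu$ is $D$-monotone, then these are simply
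\begin{equation}\label{eq:mtsenv}
\ell_t=\mu(\min\{D,t\},V),\qquad u_t=\mu(\max\{D,t\},V).
\end{equation}
In either model, put $L_t=\E(\ell_t\mid V)$ and $U_t=\E(u_t\mid V)$. Let $\lo_t$ be the least $V$-monotone majorant of $L_t$, and let $\up_t$ be the greatest $V$-monotone minorant of $U_t$. The appendix shows that all these envelopes exist. If $\mathcal{V}$ is finite and each of its points has positive probability, then
\begin{equation}\label{eq:mivenv}
\lo_t(v)=\max_{v'\preceq v}L_t(v'),\qquad \up_t(v)=\min_{v'\succeq v}U_t(v').
\end{equation}

\begin{lemma}[Benchmark]\label{lem:bench}
In either model, the sharp bounds on $M(t)$ are $\E\lo_t\le M(t)\le\E\up_t$.
\end{lemma}

These are MP's MIV--MTR bounds and the MTR--MTS--MIV bounds of the applied literature. They are also the case $S=\{t\}$ of Theorem~\ref{thm:main} below. Subtraction leads to the customary interval
\begin{equation}\label{eq:usual}
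(\E\lo_t-\E\up_s)_+\ \le\ \Delta(s,t)\ \le\ \overline\Delta(s,t):=\E\up_t-\E\lo_s,
\end{equation}
where $x_+=\max\{x,0\}$.

To go beyond \eqref{eq:usual}, adopt the conventions $M(-\infty)=\up_{-\infty}=0$ and $M(\infty)=\lo_{\infty}=1$, and define
\[
\delta(s,t)=\E\bigl\{(\lo_t-\up_s)_+\bigr\},\qquad s<t\ \text{ in }\ \T\cup\{\pm\infty\}.
\]
In particular, $\delta(-\infty,t)=\E\lo_t$ and $\delta(s,\infty)=1-\E\up_s$.

\begin{theorem}\label{thm:main}
The data are compatible with the model without MTS if and only if $\lo_t\le\up_t$ for all $t\in\T$. They are compatible with the model with MTS if and only if $\mu$ is $D$-monotone and that model's envelopes satisfy the same inequalities.

If the data are compatible, then for any $S\subseteq\T$, the identified set of $\{M(t)\}_{t\in S}$ consists of exactly those functions that satisfy
\begin{equation}\label{eq:main}
M(t)-M(s)\ \ge\ \delta(s,t)\qquad\text{for all } s<t \text{ in } S\cup\{\pm\infty\}.
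\end{equation}
\end{theorem}

Thus no restriction involving three or more treatments adds information. Also, once the envelopes have been formed, the instrument imposes no further restriction on $M$.

Theorem~\ref{thm:main} has an interpretation in terms of types. For $S=\{t_1<\dots<t_K\}$, let $\xi$ be uniform on $(0,1)$ and independent of the data, and set
\begin{equation}\label{eq:AB}
A=\min\{k\le K:\xi\le\up_{t_k}\},\qquad B=\min\{k\le K:\xi\le\lo_{t_k}\},
\end{equation}
with $\min\emptyset=K+1$. The proof shows that we learn exactly as much about $M$ as we would from being told that each person's type lies between $A$ and $B$. We can now answer MP's question.

\begin{theorem}\label{thm:ate}
Suppose that the data are compatible with either model, and let $s<t$ in $\T$.
\begin{enumerate}
\item[(i)] The sharp identified interval for $\Delta(s,t)$ is $[\delta(s,t),\overline\Delta(s,t)]$.
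\item[(ii)] Let $H=\lo_t-\up_s$. The lower bound in \eqref{eq:usual} falls short of $\delta(s,t)$ by
\[
\min\bigl\{\E(H_+),\ \E((-H)_+)\bigr\}.
\]
If any two values of $V$ are comparable, then this gap is at most $1/4$. In both models, it can equal $1/4$ while the lower bound in \eqref{eq:usual} is zero.
\item[(iii)] Let $w\in\mathbb{R}^K$, $W_k=\sum_{j\ge k}w_j$, and $W_{K+1}=0$. The sharp identified interval for $\sum_k w_kM(t_k)$ is
\[
\Bigl[\ \E\min_{A\le k\le B}W_k,\ \ \E\max_{A\le k\le B}W_k\ \Bigr].
\]
\end{enumerate}
\end{theorem}

The customary lower bound is therefore sharp exactly when $H$ does not take both signs with positive probability. This explains why the problem does not appear in the simplest cases. With a binary treatment, $L_t=\E(Y\mid V)=U_s$, so $H\ge0$. With a mean-independent instrument, $H$ is constant. With a binary instrument ordered by $0\preceq1$, $H_+$ is the constant $\{L_t(0)-U_s(1)\}_+$.

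For a finite instrument, \eqref{eq:mivenv} shows that $\delta(s,t)>0$ if and only if $L_t(v)>U_s(v')$ for a \emph{single} pair $v\preceq v'$. In contrast, \eqref{eq:usual} requires a crossing on average. Part (iii) covers other quantities of interest, such as the second differences that measure diminishing returns.

\section{Estimation and Inference}\label{sec:inf}

Suppose that we have an i.i.d.\ sample of size $n$ and that $\T$ and $\mathcal{V}$ are finite, with $|\T|=K$ and positive probability on every cell $(d,v)$. By \eqref{eq:mtsenv} and \eqref{eq:mivenv}, the bounds are continuous in the cell probabilities and cell means. Hence their sample analogs are consistent.

\subsection{Confidence Regions}

Let $\hat L_t(v),\hat U_t(v)\in[0,1]$ be statistics such that, with probability at least $1-\alpha/2$, we have $\hat L_t(v)\le L_t(v)$ and $U_t(v)\le\hat U_t(v)$ for all $(t,v)$. Without MTS, one may take the means of $\ell_t$ and $u_t$ among the $n_v$ observations with $V=v$, move them outward by $\{\log(4K|\mathcal{V}|/\alpha)/(2n_v)\}^{1/2}$, and truncate to $[0,1]$. Hoeffding's (1963) inequality justifies this choice. See Chernozhukov, Lee, and Rosen (2013) for less conservative asymptotic bands.

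Apply \eqref{eq:mivenv} to these statistics to obtain an estimate $\hat H_{s,t}$ of $\lo_t-\up_s$. With $N=\binom{K+2}{2}$, define
\[
\hat\delta(s,t)=\frac1n\sum_{i=1}^n\{\hat H_{s,t}(V_i)\}_+-\sqrt{\frac{\log(2N/\alpha)}{2n}}.
\]
On the event above, $\hat H_{s,t}\le\lo_t-\up_s$. Applying Hoeffding's inequality to the $N$ nonrandom functions $(\lo_t-\up_s)_+$ then shows that $\hat\delta\le\delta$ for all pairs with probability at least $1-\alpha$. Replacing $\delta$ by $\hat\delta$ in \eqref{eq:main} therefore gives a confidence region for the whole identified set at every sample size.

\subsection{Specification Testing}

The same statistics yield a test of level $\alpha/2$, which rejects the model if $\hat L_t(v)>\hat U_t(v')$ for some $t$ and some $v\preceq v'$. By Theorem~\ref{thm:main}, the only other testable implication is the monotonicity of $\mu$ in the model with MTS.

\section{Bounding Persuasion Rates and Probabilities of Causation}\label{sec:pc}

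For a binary outcome and $s<t$, the persuasion rate and its reverse version are
\[
\theta(s,t)=\Pr\{Y(t)=1\mid Y(s)=0\},\qquad \theta^{(r)}(s,t)=\Pr\{Y(s)=0\mid Y(t)=1\};
\]
see DellaVigna and Kaplan (2007) and JL. They depend on two means at once, so sharp bounds on them require the joint identified set.

\begin{theorem}\label{thm:pr}
Suppose that $\mathcal{Y}=\{0,1\}$, that the data are compatible with either model, and that $\Pr(Y=0,D\ge s)$ and $\Pr(Y=1,D\le t)$ are positive. Writing $\delta=\delta(s,t)$ and $\overline\Delta=\overline\Delta(s,t)$, the sharp bounds are
\[
\frac{\delta}{\delta+1-\E\lo_t}\le\theta(s,t)\le\frac{\overline\Delta}{1-\E\lo_s},
\qquad
\frac{\delta}{\delta+\E\up_s}\le\theta^{(r)}(s,t)\le\frac{\overline\Delta}{\E\up_t}.
\]
\end{theorem}

We next consider parameters that involve the realized treatment. For a general outcome, the effects of imposing a floor and of imposing a ceiling at $t$ are measured by
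\[
\phi(t)=\E\{Y(\max\{D,t\})-Y\},\qquad \psi(t)=\E\{Y-Y(\min\{D,t\})\}.
\]
For example, $\phi(t)$ is the effect of making $t$ years of schooling compulsory. For a binary outcome, these give multi-valued versions of Pearl's (1999) probabilities of sufficiency and necessity:
\begin{align*}
\mathrm{PS}(t)&=\Pr\{Y(t)=1\mid Y=0,D<t\}=\phi(t)/\Pr(Y=0,D<t),\\
\mathrm{PN}(t)&=\Pr\{Y(t)=0\mid Y=1,D>t\}=\psi(t)/\Pr(Y=1,D>t).
\end{align*}
Let $\bar y=\E(Y\mid V)$. With $r$ ranging over $\T$ and empty minima ignored, define
\begin{align*}
\overline a_t&=\min\Bigl\{U_t-\bar y,\ \ \min_{r\ge t}(\up_r-L_r),\ \ \min_{r<t}(U_r-\bar y+\up_t-\lo_r)\Bigr\},\\
\overline b_t&=\min\Bigl\{\bar y-L_t,\ \ \min_{r\le t}(U_r-\lo_r),\ \ \min_{r>t}(\bar y-L_r+\up_r-\lo_t)\Bigr\}.
\end{align*}

\begin{theorem}\label{thm:pc}
Suppose that $\T$ is finite and that the data are compatible with either model. In the model with MTS, suppose also that $\Pr(D=d\mid V)>0$ for all $d\in\T$. Then the sharp bounds are
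\[
\E\{(\lo_t-\bar y)_+\}\le\phi(t)\le\E\overline a_t,\qquad
\E\{(\bar y-\up_t)_+\}\le\psi(t)\le\E\overline b_t.
\]
\end{theorem}

With a binary treatment, MTS, and no instrument, Theorems~\ref{thm:pr} and~\ref{thm:pc} reduce to JL's bounds, whose lower ends are zero. An instrument can make the lower bounds positive. Further, unlike the bounds on the ATE, $\overline a_t$ and $\overline b_t$ draw on the envelopes at every treatment level.

\section{Bounds under Alternative Assumptions}\label{sec:alt}

In this section, we examine two features of our setup: MTS is conditional on $V$, and the treatments are totally ordered. We first replace Assumption~\ref{ass:mts} with its unconditional version.

\begin{assumption}[Unconditional MTS]\label{ass:umts}
For every $t\in\T$, $\E\{Y(t)\mid D=d\}$ is nondecreasing in $d$.
\end{assumption}

\begin{theorem}\label{thm:umts}
Let Assumptions~\ref{ass:mtr}, \ref{ass:miv}, and~\ref{ass:umts} hold.
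\begin{enumerate}
\item[(i)] Suppose that $\T=\{0,1\}$ and $0<\Pr(D=1)<1$. The identified set of $(M(0),M(1))$ is given by \eqref{eq:main} for the model without MTS, together with $M(0)\ge\E(Y\mid D=0)$ and $M(1)\le\E(Y\mid D=1)$.
\item[(ii)] Suppose that $\T=\{1,2,3\}$ and that $Y$ and $V$ are binary. There is a continuous family $P_\eta$, $0\le\eta\le1/12$, of compatible distributions, each giving probability at least $1/8$ to every cell $(d,v)$, with the following property. The sharp upper bound on $\Delta(2,3)$ is $1/4$ at $\eta=0$ and $1/12$ at every $\eta>0$.
\end{enumerate}
\end{theorem}

Consequently, no formula that is continuous in the cell probabilities and cell means can be sharp in this model. This rules out every formula built from sums, products, maxima, and minima of those quantities. Nor can the sharp bound be estimated uniformly consistently, because for each $n$ the law of a sample from $P_\eta$ converges in total variation to that from $P_0$ as $\eta\to0$. Voronin (2025) documents such irregularity for general linear programs. Theorem~\ref{thm:umts} shows that it arises from MP's own assumptions, whereas conditional MTS avoids it.

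Second, let $\T$ be a finite partially ordered set, as in Manski's (1997) semi-monotone response. MTR now requires $Y(s)\le Y(t)$ only when $s\le t$. Without MTS, the envelopes are defined as before, except that $u_t=Y\one\{D\ge t\}+\one\{D\not\ge t\}$.

\begin{theorem}\label{thm:poset}
Let $\T$ be a finite partially ordered set, and let Assumptions~\ref{ass:mtr} and~\ref{ass:miv} hold. The bounds $\E\lo_t\le M(t)\le\E\up_t$ are sharp for every $t$, every instrument, and every compatible distribution if and only if $\T$ is a union of mutually incomparable chains.
\end{theorem}

In particular, the usual bounds can fail to be sharp when a treatment consists of two binary components under the product order.

\section{Numerical Example}\label{sec:eg}

Table~\ref{tab:eg} describes a population with a binary outcome, three treatments, and an ordered instrument with three values. We use the model with MTS. Each row of $\mu$ is increasing and $\lo_t\le\up_t$ throughout, so the data are compatible.

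\begin{table}[ht]
\caption{An Illustrative Population}\label{tab:eg}
\small
\begin{tabular}{cccccc}
\hline\hline
$v$ & $\Pr(V=v)$ & $\Pr(D=d\mid V=v)$ & $\mu(d,v)$ & $\lo_t(v)$ & $\up_t(v)$\\ \hline
1 & .4 & .1, .3, .6 & .1, .2, .7 & .10, .19, .49 & .49, .50, .70\\
2 & .3 & .1, .8, .1 & .3, .7, .8 & .30, .66, .67 & .49, .71, .80\\
3 & .3 & .8, .1, .1 & .4, .8, .9 & .40, .66, .67 & .49, .81, .90\\ \hline
\end{tabular}

\smallskip
\emph{Notes:} Each triple lists the values for treatments 1, 2, and 3.
\end{table}

Consider $\Delta(1,2)$. The variable $H=\lo_2-\up_1$ takes the values $-0.30$, $0.17$, and $0.17$, and its mean is $-0.018$. The customary interval is therefore $[0,\,0.406]$, which does not exclude a zero effect. The sharp interval is $[0.102,\,0.406]$. The difference arises because the customary calculation lets the negative value at $v=1$ offset the positive values elsewhere, although MTR forbids a negative effect in any subpopulation.

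In the same population, Theorem~\ref{thm:pr} gives $0.162\le\theta(1,2)\le0.541$, and Theorem~\ref{thm:pc} gives $0.051\le\phi(2)\le0.112$.

\section{Conclusions}\label{sec:con}

We have characterized what MTR and MIV, with or without conditional MTS, imply about mean treatment response. The practical recommendation is simple. Researchers can keep their envelopes and their upper bounds, but they should truncate the lower bound at zero before averaging over the instrument. The change requires no new assumption, and it may matter once the treatment and the instrument each take at least three values.

Our results concern means and parameters that MTR reduces to means. Quantile effects with many treatments remain a topic for future work, as does inference that is less conservative than that of Section~\ref{sec:inf}.

\appendix
\section*{Appendix}

Let $\G=\sigma(Y,D,V)$ in the model without MTS and $\G=\sigma(D,V)$ in the model with MTS. Put $c=\E(Y\mid\G)$, so that $c=Y$ or $c=\mu$, respectively. Throughout, $\xi$ is uniform on $(0,1)$ and independent of $(Y,D,V)$.

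The $[0,1]$-valued $V$-monotone variables form a convex class that contains the constants and is closed under countable suprema and infima. The same is true of the $D$-monotone variables. Both classes are closed in $L^2$, as one sees by taking the upper limit of an almost surely convergent subsequence. A least majorant exists in each class: take the infimum of a sequence of majorants whose means approach the smallest possible value. Greatest minorants are obtained symmetrically.

We will use the following principle twice.
\begin{quote}
(C) Let $\mathcal{K}_t$, $t\in\T$, be closed convex sets of $[0,1]$-valued variables in $L^2$. Suppose that for every finite $F\subseteq\T$ there are $Z_t\in\mathcal{K}_t$, $t\in F$, with $Z_s\le Z_t$ whenever $s<t$. Then such a family exists on all of $\T$.
\end{quote}
Indeed, each $\mathcal{K}_t$ is nonempty and weakly compact, and each constraint $Z_s\le Z_t$ is weakly closed. Hence (C) follows from Tychonoff's theorem and the finite intersection property.

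\subsection*{Proof of Theorem~\ref{thm:main}}

We first determine which conditional means $m_t$ are possible. We then determine their averages.

\subsubsection*{Empirical Contents}

Call $(m_t)_{t\in S}$ \emph{admissible on $S$} if each $m_t$ is $V$-monotone, $\lo_t\le m_t\le\up_t$, and $m_s\le m_t$ for $s<t$.

\begin{lemma}\label{lem:content}
A family $(m_t)_{t\in\T}$ equals $(\E\{Y(t)\mid V\})_{t\in\T}$ for some distribution that satisfies the model and generates the data if and only if it is admissible on $\T$ and, in the model with MTS, $\mu$ is $D$-monotone.
\end{lemma}

\begin{proof}
\emph{Step 1: necessity.} Let $g_t=\E\{Y(t)\mid\G\}$. By MTR, $g_t$ is nondecreasing in $t$, and
\begin{equation}\label{eq:sides}
g_t\ge c\ \text{ on }\{D\le t\},\qquad g_t\le c\ \text{ on }\{D\ge t\}.
\end{equation}
Hence $\ell_t\le g_t\le u_t$; in the model with MTS, this uses the $D$-monotonicity of $g_t$. Therefore $L_t\le m_t\le U_t$, and MIV gives $\lo_t\le m_t\le\up_t$.

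It remains to show that $\mu$ is $D$-monotone under MTS. Choose a countable $Q\subseteq\T$ that meets $[d,d']$ for all $d<d'$ in $\T$. For instance, take a countable dense subset together with the endpoints of the gaps of $\T$. For $q\in Q$, choose a version $g_q(d,v)\in[0,1]$ that is nondecreasing in $d$. After replacing it by $\sup_{q'\le q}g_{q'}$, we may assume that it is also nondecreasing in $q$ everywhere. Set
\[
h^-(d,v)=\sup_{q\le d}g_q(d,v),\qquad h^+(d,v)=\inf_{q\ge d}g_q(d,v),
\]
with values $0$ and $1$, respectively, for empty index sets. Then $h^-\le h^+$ everywhere, and \eqref{eq:sides} gives $h^-(D,V)\le\mu\le h^+(D,V)$. For $d<d'$ and $q\in Q\cap[d,d']$,
\[
h^+(d,v)\le g_q(d,v)\le g_q(d',v)\le h^-(d',v).
\]
So truncating $\mu(d,v)$ to $[h^-(d,v),h^+(d,v)]$ gives a version that is nondecreasing in $d$.

\emph{Step 2: the chain.} Now let $(m_t)$ be admissible and, with MTS, let $\mu$ be $D$-monotone. In both models, $\ell_t$ and $u_t$ are nondecreasing in $t$, and
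\begin{equation}\label{eq:null}
\ell_t\le c\le u_t,\qquad \ell_t=c\ \text{ on }\{D\le t\},\qquad u_t=c\ \text{ on }\{D\ge t\}.
\end{equation}
With MTS, this is because $\mu$ is itself one of the majorants defining $\ell_t$ and one of the minorants defining $u_t$. For a finite set $F=\{t_1<\dots<t_K\}$, we thus have a single chain
\[
\ell_{t_1}\le\dots\le\ell_{t_K}\le c\le u_{t_1}\le\dots\le u_{t_K}.
\]
Denote its members by $X_1\le\dots\le X_{2K+1}$, and let $x_j=\E(X_j\mid V)$.

Let $x$ be a function of $V$ with $x_1\le x\le x_{2K+1}$. On the event $\{x_j\le x\le x_{j+1}\}$, define $\Gamma(x)=(1-\kappa)X_j+\kappa X_{j+1}$, where $\kappa\in[0,1]$ is a function of $V$ that solves $x=(1-\kappa)x_j+\kappa x_{j+1}$. This is unambiguous because $X_j=X_{j+1}$ on $\{x_j=x_{j+1}\}$. The map $\Gamma$ is nondecreasing, and it satisfies
\[
\E\{\Gamma(x)\mid V\}=x,\qquad \Gamma(L_t)=\ell_t,\qquad \Gamma(\bar y)=c,\qquad \Gamma(U_t)=u_t\qquad(t\in F),
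\]
where $\bar y=\E(Y\mid V)$. With MTS, $\Gamma(x)$ is $D$-monotone, since each $X_j$ is and the weights depend only on $V$.

Therefore $Z_t=\Gamma(m_t)$ is nondecreasing in $t\in F$, and it belongs to
\[
\mathcal{K}_t=\{Z\in L^2(\G):\ \ell_t\le Z\le u_t,\ \ \E(Z\mid V)=m_t,\ \text{ and, with MTS, $Z$ is $D$-monotone}\}.
\]
By (C), such a family exists on all of $\T$. By \eqref{eq:null}, it satisfies \eqref{eq:sides} with $Z_t$ in place of $g_t$.

\emph{Step 3: potential outcomes.} Let $(Z_t)$ be any nondecreasing family of $\G$-measurable, $[0,1]$-valued variables satisfying \eqref{eq:sides}. We construct a response function with $\E\{Y(t)\mid\G\}=Z_t$. Define
\[
\tilde Y_t=\begin{cases}
0&\text{if } Z_t<\xi c,\\
1&\text{if } Z_t>c+\xi(1-c),\\
Y&\text{otherwise.}
\end{cases}
\]
On $\{Z_t<c\}$, we have $\E(\tilde Y_t\mid\G)=(Z_t/c)\,c=Z_t$. On $\{Z_t>c\}$, with $p=(Z_t-c)/(1-c)$, we have $\E(\tilde Y_t\mid\G)=p+(1-p)c=Z_t$. On $\{Z_t=c\}$, we have $\tilde Y_t=Y$. Moreover, $\tilde Y_s\le\tilde Y_t$ for $s<t$, and $\tilde Y_t$ is at least $Y$ on $\{D\le t\}$ and at most $Y$ on $\{D\ge t\}$.

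The exceptional null sets may depend on $t$, so we regularize the paths. For each rational $x$ such that $\{t:\E Z_t>x\}$ is nonempty, choose a countable subset of it having an element at or below each of its points. Let $Q'$ be the union of these subsets, and put
\[
Y^*(t)=\sup\{\tilde Y_q:\ q\in Q',\ q\le t\}.
\]
This process is jointly measurable, has nondecreasing paths, and takes values in $\{0,Y,1\}\subseteq\mathcal{Y}$. For each $t$, we have $Y^*(t)\le\tilde Y_t$ and $\E Y^*(t)\ge\E Z_t$, so $Y^*(t)=\tilde Y_t$.

Finally, let $Y(t)$ equal $\min\{Y^*(t),Y\}$ if $t<D$, $Y$ if $t=D$, and $\max\{Y^*(t),Y\}$ if $t>D$. Then $Y(\cdot)$ is nondecreasing, $Y(D)=Y$, and $Y(t)=\tilde Y_t$ for each $t$. For the family from Step 2, MIV and, where required, MTS follow from $\E\{Y(t)\mid\G\}=Z_t$.
\end{proof}

The envelopes $\lo_t$ and $\up_t$ are nondecreasing in $t$. Hence $(\lo_t)$ is admissible whenever $\lo_t\le\up_t$ for all $t$, and the claims about compatibility follow from Lemma~\ref{lem:content}.

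\subsubsection*{Identification of $M$ on a Finite Set}

Every admissible family satisfies $m_t-m_s\ge(\lo_t-\up_s)_+$ and $\lo_t\le m_t\le\up_t$. Taking means shows that \eqref{eq:main} is necessary.

For sufficiency, let $S=\{t_1<\dots<t_K\}$, $t_0=-\infty$, and $t_{K+1}=\infty$. For a function $M$ on $S$, write $\pi_k=M(t_k)-M(t_{k-1})$ for $k=1,\dots,K+1$. Let $\Pi$ be the set of vectors $\pi$ that arise from the means of families admissible on $S$. It is convex and compact, being a continuous linear image of a weakly compact convex set.

By taking finitely many maxima, choose versions of $\lo_{t_k}(v)$ and $\up_{t_k}(v)$ that are everywhere nondecreasing in $k$ and $v$ and satisfy $\lo_{t_k}\le\up_{t_k}$ everywhere. Then the variables in \eqref{eq:AB} satisfy $A\le B$, both are nonincreasing in $v$ for fixed $\xi$, and
\begin{equation}\label{eq:contain}
\Pr(j<A,\ B\le k)=\Pr(\up_{t_j}<\xi\le\lo_{t_k})=\delta(t_j,t_k),\qquad 0\le j<k\le K+1.
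\end{equation}
Fix $W\in\mathbb{R}^{K+1}$, and put $h(W)=\E\max_{A\le k\le B}W_k$.

\emph{Claim 1: some $\pi\in\Pi$ has $W\cdot\pi=h(W)$.}
Let $\tau(a,b)$ be the smallest maximizer of $W_k$ over $a\le k\le b$. It is nondecreasing in $(a,b)$. To see this, suppose that $a\le a'$ and $b\le b'$ but $k=\tau(a,b)>k'=\tau(a',b')$. Then $k$ and $k'$ both lie in both intervals, so $W_k=W_{k'}$. This contradicts the minimality of $k$.

It follows that $m_{t_k}:=\Pr\{\tau(A,B)\le k\mid V\}$ is $V$-monotone. It is nondecreasing in $k$, and it lies between $\Pr(B\le k\mid V)=\lo_{t_k}$ and $\Pr(A\le k\mid V)=\up_{t_k}$. So this family is admissible on $S$. Its vector $\pi$ is the distribution of $\tau(A,B)$, which proves the claim.

\emph{Claim 2: if $M$ satisfies \eqref{eq:main}, then $W\cdot\pi\le h(W)$.}
By \eqref{eq:main}, $\pi$ is a probability vector. For a real number $x$, split $\{k:W_k\le x\}$ into maximal runs of consecutive integers $\{j_i+1,\dots,k_i\}$. The event $\{\max_{A\le k\le B}W_k\le x\}$ is the disjoint union of the events $\{j_i<A,\ B\le k_i\}$. By \eqref{eq:main} and \eqref{eq:contain},
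\[
\sum_{k:\,W_k\le x}\pi_k=\sum_i\{M(t_{k_i})-M(t_{j_i})\}\ \ge\ \sum_i\delta(t_{j_i},t_{k_i})=\Pr\Bigl(\max_{A\le k\le B}W_k\le x\Bigr).
\]
Thus $W_k$ under $\pi$ is stochastically smaller than $\max_{A\le k\le B}W_k$, which proves the claim.

By the two claims, no hyperplane strictly separates a solution of \eqref{eq:main} from $\Pi$. Therefore every solution is the mean of a family that is admissible on $S$.

\subsubsection*{Extension to All Treatments}

Let $S\subseteq\T$ be arbitrary, and let $M$ satisfy \eqref{eq:main}. Let $\mathcal{K}_t$ now be the set of $V$-monotone variables between $\lo_t$ and $\up_t$, required to have mean $M(t)$ if $t\in S$. For a finite $F\subseteq\T$, the preceding argument gives an admissible family on $F\cap S$ with the right means. Extend it to $F$ by
\[
m_t=\max\Bigl\{\lo_t,\ \max_{s\in F\cap S,\ s\le t}m_s\Bigr\}.
\]
This leaves the family unchanged on $F\cap S$, and the result is admissible on $F$. Principle (C) gives an admissible family on $\T$ with mean $M(t)$ for all $t\in S$, and Lemma~\ref{lem:content} completes the proof. \qed

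\subsection*{Proof of Theorem~\ref{thm:ate}}

(i) Both bounds are valid by Theorem~\ref{thm:main}. They are attained by the pairs
\[
(m_s,m_t)=(\min\{\up_s,\lo_t\},\lo_t)\quad\text{and}\quad(m_s,m_t)=(\lo_s,\up_t).
\]
These pairs are admissible on $\{s,t\}$, so their means satisfy \eqref{eq:main}. Intermediate values are attained because the identified set is convex.

(ii) Write $H_-=(-H)_+$. The gap is
\[
\E H_+-(\E H_+-\E H_-)_+=\min\{\E H_+,\E H_-\}.
\]
Suppose that any two values of $V$ are comparable. Since $H$ is a difference of two nondecreasing $[0,1]$-valued functions, $|H(v)-H(v')|\le1$ for all $v,v'$. Let $x=\sup_vH(v)$ and $p=\Pr(H>0)$. If $x\le0$, then the gap is zero. Otherwise, $\E H_+\le px$ and $\E H_-\le(1-p)(1-x)$, so the gap is at most $\{p(1-p)x(1-x)\}^{1/2}\le1/4$.

For equality, let $\T=\{1,2,3\}$, and let $V=1,2,3$ with probabilities $1/2,1/4,1/4$. At these three values, let $D=3,2,1$ and $\E(Y\mid V)=1,1,1/2$. Since $D$ is a function of $V$, MTS is vacuous. As functions of $v$, we have
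\[
L_1=(0,0,\tfrac12),\qquad U_1=(1,1,\tfrac12),\qquad L_2=(0,1,\tfrac12),\qquad U_2=U_3=(1,1,1).
\]
So the data are compatible, and $\lo_2-\up_1=(-1/2,1/2,1/2)$. Its mean is zero, whereas $\delta(1,2)=1/4$.

(iii) We have $\sum_kw_kM(t_k)=W\cdot\pi$. Apply Claims 1 and 2 to $W$ and to $-W$, and use convexity. \qed

\subsection*{Proof of Theorem~\ref{thm:pr}}

By MTR, with $\Delta=\Delta(s,t)$,
\[
\theta=\frac{\Delta}{\Delta+1-M(t)}=1-\frac{1-M(t)}{1-M(s)},\qquad
\theta^{(r)}=\frac{\Delta}{\Delta+M(s)}=1-\frac{M(s)}{M(t)}.
\]
The denominators are positive throughout the identified set, because $1-M(s)\ge\Pr(Y=0,D\ge s)$ and $M(t)\ge\Pr(Y=1,D\le t)$. Both rates are nondecreasing in $M(t)$ and nonincreasing in $M(s)$. Hence both are maximized at $(m_s,m_t)=(\lo_s,\up_t)$.

The lower bound on $\theta$ follows from $\Delta\ge\delta$ and $M(t)\ge\E\lo_t$. Both hold with equality at $(\min\{\up_s,\lo_t\},\lo_t)$. The lower bound on $\theta^{(r)}$ follows from $\Delta\ge\delta$ and $M(s)\le\E\up_s$. Both hold with equality at $(\up_s,\max\{\up_s,\lo_t\})$. All these pairs are admissible on $\{s,t\}$. Since the rates are continuous on a convex set, the intermediate values are attained. \qed

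\subsection*{Proof of Theorem~\ref{thm:pc}}

Replacing $Y$ by $1-Y$ and reversing the orders on $\T$ and $\mathcal{V}$ preserves both models and interchanges $\phi$ and $\psi$. So it suffices to consider $\phi$. Also, mixing two distributions that generate the data preserves the assumptions, so the identified set is an interval.

\subsubsection*{Validity}

With $g_r=\E\{Y(r)\mid\G\}$, let
\[
a_r=\E\{(g_r-c)_+\mid V\},\qquad b_r=\E\{(c-g_r)_+\mid V\}.
\]
By \eqref{eq:sides}, $\phi(t)=\E a_t$. As functions of $r$, $a_r$ is nondecreasing and $b_r$ is nonincreasing. Since $\ell_r\le g_r\le u_r$, \eqref{eq:null} also gives
\begin{equation}\label{eq:ab}
0\le a_r\le U_r-\bar y,\qquad 0\le b_r\le\bar y-L_r,\qquad m_r=\bar y+a_r-b_r.
\end{equation}
Hence $(\lo_t-\bar y)_+\le a_t\le U_t-\bar y$. For $r\ge t$, we have
\[
a_t\le a_r=m_r-\bar y+b_r\le\up_r-L_r.
\]
For $r<t$, we have $b_t\le b_r$, and so
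\[
a_t\le a_r+m_t-m_r\le U_r-\bar y+\up_t-\lo_r.
\]
Thus $a_t\le\overline a_t$.

\subsubsection*{Sharpness}

Take $F=\T$ in Step 2 of the proof of Lemma~\ref{lem:content}. For $Z_r=\Gamma(\lo_r)$, the variable $Z_t-c$ is nonnegative where $\lo_t\ge\bar y$ and nonpositive elsewhere. So $a_t=(\lo_t-\bar y)_+$, and the lower bound is attained.

For the upper bound, take the admissible family with $m_r=\lo_r$ for $r<t$ and $m_r=\up_r$ for $r\ge t$. Put $e_r=\min\{U_r-\bar y,\ m_r-L_r\}\ge0$, and define
\[
a_s=\min_{r\in\T}\{e_r+(m_s-m_r)_+\},\qquad
b_s=\bar y+a_s-m_s=\min_{r\in\T}\bigl\{\bar y+e_r-\min\{m_s,m_r\}\bigr\}.
\]
Then $a_s$ is nondecreasing and $b_s$ is nonincreasing in $s$. They satisfy \eqref{eq:ab}, because $0\le a_s\le e_s$ and
\[
\bar y+e_r-m_r=\min\{U_r-m_r,\ \bar y-L_r\}\ge0.
\]
Since $L_r$ and $U_r$ are nondecreasing in $r$, expanding the minimum that defines $a_t$ gives $a_t=\overline a_t$.

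Now set $Z_s=\Gamma(\bar y+a_s)+\Gamma(\bar y-b_s)-c$. This family is nondecreasing in $s$, and $\E(Z_s\mid V)=m_s$. By \eqref{eq:ab},
\[
\ell_s\le\Gamma(\bar y-b_s)\le c\le\Gamma(\bar y+a_s)\le u_s.
\]
So \eqref{eq:null} shows that $Z_s=\Gamma(\bar y+a_s)$ on $\{D\le s\}$ and $Z_s=\Gamma(\bar y-b_s)$ on $\{D\ge s\}$. In particular, $Z_s\in[0,1]$, \eqref{eq:sides} holds, and $\E\{(Z_s-c)_+\mid V\}=a_s$.

With MTS, both pieces of $Z_s$ are $D$-monotone. They agree at $D=s$, which has positive probability given $V$, so $Z_s$ is $D$-monotone. Step 3 of the proof of Lemma~\ref{lem:content} now gives a distribution in the model with $\phi(t)=\E\overline a_t$. \qed

\subsection*{Proof of Theorem~\ref{thm:umts}}

(i) With a binary treatment, Assumption~\ref{ass:umts} is equivalent to the two displayed inequalities in the statement. These restrict only $M$, so the claim follows from Theorem~\ref{thm:main}.

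(ii) Let $V$ be uniform on $\{0,1\}$, with $0\preceq1$, and independent of $D$. Define $P_\eta$ by
\[
\begin{array}{c|ccc}
d&1&2&3\\ \hline
\Pr(D=d)&1/3-\eta&1/3+\eta&1/3\\
\mu(d,0)&1&0&3/4+3\eta\\
\mu(d,1)&0&1&3/4-3\eta
\end{array}
\]
Then $\E(Y\mid D=d)=1/2,1/2,3/4$ for $d=1,2,3$, and $\E(Y\mid V)=7/12$. Hence $Y(t)\equiv Y$ satisfies all three assumptions.

In any distribution satisfying the assumptions, MTR and MTS give $M(2)\ge1/2$, and MTS gives $M(3)\le3/4$. By MTR, $Y(3)=1$ in the cells $(d,v)=(1,0)$ and $(2,1)$. Let $x$ and $x'$ be the means of $Y(3)$ in the cells $(1,1)$ and $(2,0)$, respectively. MTS requires $x\le x'$, and MIV requires
\[
(1/3+\eta)\,x'\le(1/3-\eta)\,x.
\]
If $\eta>0$, then these force $x=x'=0$, so $M(3)=7/12$. Thus $\Delta(2,3)$ is at most $1/4$ when $\eta=0$ and at most $1/12$ when $\eta>0$.

For attainment, let $Z_1=Z_2=\mu-\frac14\one\{D=3\}$. Let $Z_3=\mu$, except that $Z_3=1/2$ in the cells $(1,1)$ and $(2,0)$ when $\eta=0$. Then $Z_1$ and $Z_2$ have mean $1/2$ given $D$ and given $V$. When $\eta=0$, $Z_3$ has mean $3/4$ given $D$ and given $V$. This family is nondecreasing in $t$ and satisfies \eqref{eq:sides} with $c=\mu$. Step 3 of the proof of Lemma~\ref{lem:content}, with $\G=\sigma(D,V)$, gives the required distributions. \qed

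\subsection*{Proof of Theorem~\ref{thm:poset}}

The bounds are valid by Step 1 of the proof of Lemma~\ref{lem:content}. Suppose that $\T$ is a union of mutually incomparable chains. Then \eqref{eq:null} holds with $c=Y$, and $\ell_t$ and $u_t$ are nondecreasing along each chain. On each chain separately, Step 2 and the definition of $\tilde Y_t$ in Step 3 realize $m_t=(1-\lambda)\lo_t+\lambda\up_t$ for any $\lambda\in[0,1]$. No regularization is needed because $\T$ is finite. Since MTR imposes nothing across chains, the bounds are sharp.

Otherwise, comparability is not transitive, so some $r$ is comparable with two incomparable treatments $s$ and $t$. Then $r$ lies below both or above both. By the reflection used in the proof of Theorem~\ref{thm:pc}, we may assume that $r<s$ and $r<t$.

Let $f_r=\one\{\,\cdot\ge r\}$ and $f_t=\one\{\,\cdot\ge t\}$. Let $V$ be uniform on $\{1,2,3\}$ with the usual order. Given $V$, let $(D,Y(\cdot))$ take the following two values with equal probability:
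\[
V=1:\ (r,f_r),\ (r,0);\qquad V=2:\ (s,f_r),\ (t,f_t);\qquad V=3:\ (s,f_r),\ (s,f_t).
\]
MTR and MIV hold. We have $L_t=(1/2,1/2,0)$, so $\E\lo_t=1/2$.

Now take any distribution that satisfies MTR and MIV and generates the same data. It has $m_r(1)=m_s(3)=1/2$. When $V=2$, either $Y(s)=1$ or $Y(t)=1$, so MTR gives $Y(s)+Y(t)\ge1+Y(r)$. By MIV,
\[
m_t(2)\ \ge\ 1+m_r(2)-m_s(2)\ \ge\ 1+m_r(1)-m_s(3)=1.
\]
Hence $m_t(3)=1$. Since also $m_t(1)\ge m_r(1)=1/2$, we obtain $M(t)\ge5/6>\E\lo_t$. \qed

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Artstein, Z. (1983): ``Distributions of random sets and random selections,'' \emph{Israel Journal of Mathematics}, 46, 313--324.

Beresteanu, A., I. Molchanov, and F. Molinari (2011): ``Sharp identification regions in models with convex moment predictions,'' \emph{Econometrica}, 79, 1785--1821.

Chernozhukov, V., S. Lee, and A. M. Rosen (2013): ``Intersection bounds: Estimation and inference,'' \emph{Econometrica}, 81, 667--737.

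de Haan, M. (2011): ``The effect of parents' schooling on child's schooling: A nonparametric bounds analysis,'' \emph{Journal of Labor Economics}, 29, 859--892.

DellaVigna, S., and E. Kaplan (2007): ``The Fox News effect: Media bias and voting,'' \emph{Quarterly Journal of Economics}, 122, 1187--1234.

Demuynck, T. (2015): ``Bounding average treatment effects: A linear programming approach,'' \emph{Economics Letters}, 137, 75--77.

Galichon, A., and M. Henry (2011): ``Set identification in models with multiple equilibria,'' \emph{Review of Economic Studies}, 78, 1264--1298.

Gonz\'alez, L. (2005): ``Nonparametric bounds on the returns to language skills,'' \emph{Journal of Applied Econometrics}, 20, 771--795.

Hashimoto, N., Y. Kawakami, and J. Tian (2026): ``Bounds and identification of joint probabilities of potential outcomes and observed variables under monotonicity assumptions,'' arXiv:2602.18762.

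Hoeffding, W. (1963): ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

Jun, S. J., and S. Lee (2025): ``Bounding the effect of persuasion with monotonicity assumptions: Reassessing the impact of TV debates,'' arXiv preprint, revised February 2026.

Kim, W., K. Kwon, S. Kwon, and S. Lee (2018): ``The identification power of smoothness assumptions in models with counterfactual outcomes,'' \emph{Quantitative Economics}, 9, 617--642.

Kreider, B., J. V. Pepper, C. Gundersen, and D. Jolliffe (2012): ``Identifying the effects of SNAP (Food Stamps) on child health outcomes when participation is endogenous and misreported,'' \emph{Journal of the American Statistical Association}, 107, 958--975.

Kurisu, D., Y. Okamoto, and T. Otsu (2026): ``Monotone response for random objects,'' arXiv:2608.00772.

Laff\'ers, L. (2013): ``A note on bounding average treatment effects,'' \emph{Economics Letters}, 120, 424--428.

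Laff\'ers, L. (2019): ``Bounding average treatment effects using linear programming,'' \emph{Empirical Economics}, 57, 727--767.

Manski, C. F. (1997): ``Monotone treatment response,'' \emph{Econometrica}, 65, 1311--1334.

Manski, C. F., and J. V. Pepper (2000): ``Monotone instrumental variables: With an application to the returns to schooling,'' \emph{Econometrica}, 68, 997--1010.

Okumura, T., and E. Usui (2014): ``Concave-monotone treatment response and monotone treatment selection: With an application to the returns to schooling,'' \emph{Quantitative Economics}, 5, 175--194.

Pearl, J. (1999): ``Probabilities of causation: Three counterfactual interpretations and their identification,'' \emph{Synthese}, 121, 93--149.

Richey, J. (2016): ``An odd couple: Monotone instrumental variables and binary treatments,'' \emph{Econometric Reviews}, 35, 1099--1110.

Topkis, D. M. (1978): ``Minimizing a submodular function on a lattice,'' \emph{Operations Research}, 26, 305--321.

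Voronin, A. (2025): ``The linear programming approach to partially identified models,'' arXiv:2503.14940.

Zhang, J. (2026): ``Sharp bounds on continuous treatment effects under unobserved confounding,'' arXiv:2610.33278.
\par}

\end{document}
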